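# Caps of order 3q² in PG(4,q) for every q

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cap is a set of points with no three collinear. Caps of order $3q^2$ in $\mathrm{PG}(4,q)$ were known only when $q$ is an odd power of $2$. The best leading constant was $5/2$ for odd $q$, and the trivial value $2$ for $q$ a power of $4$. We construct caps with $3q^2-O(q)$ points over every finite field. For odd powers of $2$ we raise the general bound from $3q^2+4$ to $3q^2+2q$.

## 1. Introduction

Let $m_2(n,q)$ be the largest size of a cap in $\mathrm{PG}(n,q)$. Equivalently, it is the greatest length of a $q$-ary linear code with redundancy $n+1$ and minimum distance at least $4$. Its value is classical for $n\le 3$. In the first open dimension, $n=4$, doubling an ovoid gives about $2q^2$ points, while the known upper bounds have order $q^3$. See the surveys [2, 9].

To our knowledge, the best previous infinite families are these.

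| Field | Size of cap in $\mathrm{PG}(4,q)$ | Source |
|---|---|---|
| $q$ odd | $\frac52q^2-O(q)$ | Bierbrauer and Edel, 2000 [1] |
| $q=4^k>4$ | $2q^2+q+9$ | Edel and Bierbrauer, 1999 [4] |
| $q=2^{2k+1}$ | $3q^2+4$ | Edel and Bierbrauer, 2004 [6] |

They leave open whether order $3q^2$ can be reached over all fields, and even whether the constant $2$ can be exceeded when $q$ is a power of $4$. We answer both questions affirmatively.

**Theorem 1.** *For every prime power $q\ge5$,*
$$
m_2(4,q)\ \ge\ \begin{cases}3q^2-8q-4\sqrt q-7&\text{if $q$ is odd,}\\ 3q^2-8q-7&\text{if $q$ is even.}\end{cases}
$$

We also improve the third row of the table.

**Theorem 2.** *If $q\ge8$ is an odd power of $2$, then $m_2(4,q)\ge 3q^2+2q$.*

**Corollary 3.** *For each fixed $k\ge1$, we have $m_2(3k+1,q)\ge(3-O(1/q))\,q^{2k}$ for all prime powers $q$.*

Together, the two theorems beat the families in the table for $q=16$ and for every prime power $q\ge19$. Computer searches give further records over some small fields [5], and we make no claim about those. We do not determine the order of magnitude of $m_2(4,q)$. In particular, it remains open whether $m_2(4,q)/q^2$ is bounded.

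**Method.** Our arguments have two parallels in the work of Faulkner and Van de Voorde [7] on Buekenhout–Tits unitals.

To prove that all these unitals are equivalent, they count ovoidal cones in $\mathrm{PG}(4,q)$ and find that one evident family accounts for the whole count. We apply a similar count-and-compare argument to collinear triples. Take three ovoidal cones in a pencil of quadrics. Their duals are ovoids in three different solids, and the base locus of the pencil supplies an evident family of lines meeting all three. An exact count shows that there are no other collinear triples with one point on each ovoid. The evident triples use only about half of each ovoid. We then find pencils containing four such cones, and take two of the dual ovoids together with the unused halves of the other two. The idea of enlarging a pair of ovoids by part of a further ovoid goes back to [1].

Their bound on the feet of a unital rests on comparing ovals with a common nucleus. In Theorem 2, conics with a common nucleus reduce collinearity to a trace condition.

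Apart from standard facts on quadrics [8], we use only the Hasse–Weil bound for curves of genus one. That bound affects only the lower-order terms.

## 2. Elliptic cones and their duals

Let $U=\mathbb F_q^5$ and let $V=U^*$ be its dual. The cap will lie in $\mathrm{PG}(V)$. If a set $X$ of vectors is closed under scalar multiplication, write $\overline X$ for the corresponding set of projective points.

Let $f$ be a quadratic form on $U$, with polar form $B(\xi,\eta)=f(\xi+\eta)-f(\xi)-f(\eta)$. We also regard $B$ as the linear map $U\to V$ given by $\xi\mapsto B(\xi,\cdot)$.

Call $f$ an *elliptic cone* if $R=\ker B$ is one-dimensional, $f$ vanishes on $R$, and the induced form on $U/R$ is elliptic. *Hyperbolic cones* are defined in the same way. The point $\overline R$ is the *vertex*.

For an elliptic cone, put
$$K=\{\xi\in U:f(\xi)=0\},\qquad H=B(U)=\{v\in V:v(R)=0\},\qquad O=B(K).$$
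The map $B$ induces an isomorphism $U/R\to H$. Hence $\overline O$ is an elliptic quadric in the solid $\overline H$, and in particular a cap with $q^2+1$ points. Its points correspond to the *generators* of the cone, that is, the lines of $\overline K$ through the vertex. Rescaling $f$ changes none of $R,K,H,O$.

For $\xi\in U$, let $n(\xi)$ be the number of points $\langle v\rangle\in\overline O$ with $v(\xi)=0$. This is the number of points of the elliptic quadric in $\mathrm{PG}(U/R)$ that are orthogonal to $\xi$. Tangent planes meet that quadric in one point, and all other planes meet it in $q+1$ points. Therefore
$$
n(\xi)=q+1+g(\xi),\qquad 
g(\xi)=\begin{cases}q(q-1)&\xi\in R,\\ -q&\xi\in K\setminus R,\\ 0&\xi\notin K.\end{cases}\tag{1}
$$
Since $|K\setminus R|=q(q-1)(q^2+1)$, we have
$$\sum_{\xi\in U}g(\xi)=-q^4(q-1).\tag{2}$$

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Summing over the zero vector and then over each point of $\overline O$ gives
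$$
\sum_{v\in O}\psi(v(\xi))=1+(q-1)n(\xi)-\bigl(q^2+1-n(\xi)\bigr)=q\bigl(1+g(\xi)\bigr).\tag{3}
$$

## 3. The collinear triples on three dual ovoids

A *pencil* is a two-dimensional space of quadratic forms on $U$. Its $q+1$ *members* are its nonzero forms up to scalars. Let $Z\subseteq U$ be their common zero set. Any two distinct members already have common zero set $Z$.

**Definition.** A pencil is *good* if

- four members $f_1,f_2,f_3,f_4$ are elliptic cones whose vertices are not in $\overline Z$;
- one member is a hyperbolic cone;
- the other $q-4$ members are nonsingular.

Good pencils are constructed in Section 5. For now fix one, and attach $B_i,R_i,K_i,H_i,O_i,g_i$ to $f_i$ as in Section 2. For $i\ne j$ we have
$$K_i\cap K_j=Z,\qquad R_i\cap K_j=\{0\}.\tag{4}$$

**Lemma 4.** $|\overline Z|=(q-1)^2$, *and so* $|Z|=1+(q-1)^3$.

*Proof.* Put $\theta=q^3+q^2+q+1$. A nonsingular quadric in $\mathrm{PG}(4,q)$ has $\theta$ points, an elliptic cone has $\theta-q^2$, and a hyperbolic cone has $\theta+q^2$. The whole space has $q\theta+1$ points. A point of $\overline Z$ lies on all $q+1$ members, and any other point lies on exactly one. Thus
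$$(q+1)\theta-3q^2=q\theta+1+q|\overline Z|,$$
which gives the result. ∎

**Proposition 5.** *Let $i,j,k\in\{1,2,3,4\}$ be distinct, and scale the forms so that $f_i+f_j+f_k=0$. Then the solutions of*
$$v_i+v_j+v_k=0,\qquad v_i\in O_i,\quad v_j\in O_j,\quad v_k\in O_k,$$
*are exactly the triples $(B_i\xi,B_j\xi,B_k\xi)$ with $\xi\in Z$.*

*Proof.* The scaling is possible because the three forms are pairwise independent and lie in a two-dimensional space. It gives $B_i+B_j+B_k=0$, so every $\xi\in Z$ yields a solution. Different $\xi$ yield different solutions, since $R_i\cap R_j=\{0\}$. It therefore suffices to show that the total number $M$ of solutions equals $|Z|$.

By orthogonality of characters and (3),
$$M=q^{-2}\sum_{\xi\in U}(1+g_i(\xi))(1+g_j(\xi))(1+g_k(\xi)).$$
By (4), a product of two or three of $g_i,g_j,g_k$ is supported on $Z$. Each of these functions equals $q(q-1)$ at $0$, and equals $-q$ at the other $(q-1)^3$ vectors of $Z$. Hence
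$$\sum_\xi g_ig_j=q^2(q-1)^2+q^2(q-1)^3=q^3(q-1)^2,$$
and likewise for the other two pairs. Also
$$\sum_\xi g_ig_jg_k=q^3(q-1)^3-q^3(q-1)^3=0.$$
Combining these with (2), we obtain
$$M=q^3-3q^2(q-1)+3q(q-1)^2=1+(q-1)^3=|Z|.\qquad∎$$

Call a point of $\overline O_j$ *covered* if it equals $\langle B_j\xi\rangle$ for some nonzero $\xi\in Z$, and *free* otherwise. Three distinct collinear points have nonzero representatives with sum zero. So Proposition 5 has the following consequence.

**Corollary 6.** *If three distinct collinear points lie on $\overline O_i,\overline O_j,\overline O_k$ respectively, with $i,j,k$ distinct, then each is a covered point of its ovoid.*

## 4. The cap

Let $X_1=\overline O_1$ and $X_2=\overline O_2$. Let $X_3$ and $X_4$ be the sets of free points of $\overline O_3$ and $\overline O_4$. With all indices in $\{1,2,3,4\}$, define
$$S_j=X_j\setminus\bigcup_{i\ne j}\overline H_i,\qquad S=S_1\cup S_2\cup S_3\cup S_4.$$
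The sets $S_j$ are pairwise disjoint, and $S\cap\overline H_j=S_j$.

**Proposition 7.** *$S$ is a cap.*

*Proof.* Suppose three distinct points of $S$ are collinear. If two lie in the same $S_j$, their line lies in $\overline H_j$. All three then lie on the cap $\overline O_j$, which is impossible. So they lie in three different sets $S_j$. One of these is $S_3$ or $S_4$, and the point in it is free. This contradicts Corollary 6. ∎

To count $S$, let $r_i$ span $R_i$. Let $h$ be a member of the pencil other than $f_i$, with polar form $B_h$. Since $B_ir_i=0$, the functional $B_hr_i$ is independent of $h$ up to a nonzero scalar. It is nonzero, as one sees by taking $h=f_j$ with $j\neq i$. Let $\Pi_i\subset U$ be its kernel, and put
$$e_i=|\overline Z\cap\overline\Pi_i|.$$

**Proposition 8.** $|S|\ge 3q^2-10q-9+e_1+e_2$.

*Proof.* Let $\xi\in Z$ be nonzero, and let $h$ be a member other than $f_j$. Then
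$$h(\xi+tr_j)=tB_h(\xi,r_j)+t^2h(r_j),\qquad h(r_j)\ne0.$$
So the generator of $\overline K_j$ through $\langle\xi\rangle$ contains exactly one point of $\overline Z$ if $\xi\in\Pi_j$, and exactly two otherwise. Hence $\overline O_j$ has $\frac12(|\overline Z|+e_j)$ covered points. By Lemma 4, its number of free points is
$$q^2+1-\tfrac12\bigl((q-1)^2+e_j\bigr)=\tfrac12\bigl((q+1)^2-e_j\bigr).$$

Now let $i\ne j$. Since $r_i\notin K_j$, equation (1) gives $|\overline O_j\cap\overline H_i|=q+1$. Moreover, $B_j\xi\in H_i$ if and only if $\xi\in\Pi_i$. The map $\overline Z\to\overline O_j$ induced by $B_j$ is at most two-to-one, so at least $e_i/2$ points of $\overline O_j\cap\overline H_i$ are covered. Thus at most $q+1-e_i/2$ of them are free. It follows that
$$|S_j|\ge q^2+1-3(q+1)\qquad(j=1,2),$$
$$|S_j|\ge\tfrac12\bigl((q+1)^2-e_j\bigr)-3(q+1)+\tfrac12\sum_{i\ne j}e_i\qquad(j=3,4).$$
On adding these four inequalities, $e_3$ and $e_4$ cancel and the stated bound remains. ∎

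## 5. Good pencils exist

### Odd $q\ge5$

Choose distinct $a_1,\dots,a_5\in\mathbb F_q$ and put $p_i=\prod_{k\ne i}(a_i-a_k)$. Let $d_1=\dots=d_4=1$, and let $d_5$ be a nonsquare. Consider the pencil with members
$$Q_\lambda=\sum_{i=1}^5d_ip_i(a_i-\lambda)\xi_i^2\quad(\lambda\in\mathbb F_q),\qquad Q_\infty=\sum_{i=1}^5d_ip_i\xi_i^2 .$$
The singular members are the five forms $Q_{a_j}$, each of rank four. The vertex of $Q_{a_j}$ is the $j$th coordinate point, where $Q_\infty$ does not vanish. The product of the four nonzero coefficients of $Q_{a_j}$ is
$$
\prod_{i\ne j}d_ip_i(a_i-a_j)=\Bigl(\prod_{i\ne j}d_i\Bigr)\prod_{i=1}^5p_i=\Bigl(\prod_{i\ne j}d_i\Bigr)\prod_{i<k}(a_i-a_k)^2 .
$$
A nondegenerate form in four variables is elliptic exactly when its determinant is a nonsquare. So $f_j=Q_{a_j}$ is an elliptic cone for $j\le4$, and $Q_{a_5}$ is a hyperbolic cone. The pencil is good.

Here $\Pi_i$ is the hyperplane $\xi_i=0$. Thus $e_i$ counts the rational points of the variety in projective $3$-space given by
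$$\sum_{k\ne i}d_kp_k\xi_k^2=\sum_{k\ne i}a_kd_kp_k\xi_k^2=0.$$
The $a_k$ are distinct, so the Jacobian drops rank only at coordinate points, and these are not on the variety. It is therefore a smooth complete intersection of two quadrics, which is a curve of genus one. The Hasse–Weil bound gives $e_i\ge q+1-2\sqrt q$. By Proposition 8,
$$|S|\ge3q^2-8q-4\sqrt q-7.$$

### Even $q\ge8$

Write $\operatorname{Tr}$ for the trace from $\mathbb F_q$ to $\mathbb F_2$, and fix $\delta$ with $\operatorname{Tr}\delta=1$. Choose distinct $a_1,\dots,a_4\in\mathbb F_q$ with nonzero sum, and write
$$P(\lambda)=\prod_{i=1}^4(\lambda+a_i)=\lambda^4+p_3\lambda^3+p_2\lambda^2+p_1\lambda+p_0 .$$
Since $p_3\ne0$, we may label the roots so that $p_2+p_3a_i\ne0$ for $i=1,2$.

In coordinates $(x_0,x_1,x_2,y_0,y_1)$, put
$$F=y_0x_1+y_1x_2+\delta y_1^2+p_0x_0^2+p_2x_1^2+x_2^2,$$
$$G=x_0(y_0+p_1x_0)+x_1(y_1+p_3x_1).$$
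Then $G$ is a hyperbolic cone. The other members of the pencil are $Q_\lambda=F+\lambda G$ for $\lambda\in\mathbb F_q$.

The mixed terms of $Q_\lambda$ are $y_0(x_1+\lambda x_0)+y_1(x_2+\lambda x_1)$. So the radical of its polar form is spanned by $r(\lambda)=(1,\lambda,\lambda^2,0,0)$. We have $Q_\lambda(r(\lambda))=P(\lambda)$, so $Q_\lambda$ is nonsingular unless $\lambda$ is a root of $P$.

Let $a=a_i$ be a root, and put $f_i=Q_a$. On the complement $x_0=0$ of the radical, the substitution $z=x_2+ax_1$ turns $Q_a$ into
$$x_1\bigl(y_0+(p_2+p_3a+a^2)x_1\bigr)+\bigl(z^2+zy_1+\delta y_1^2\bigr).$$
This is the orthogonal sum of a hyperbolic plane and an anisotropic plane, so $f_i$ is an elliptic cone. Its vertex is not in $\overline Z$, because
$$G(r(a))=p_1+p_3a^2=P'(a)\ne0.$$
The pencil is good.

Taking $h=G$ shows that $\Pi_i$ is the hyperplane $y_0+ay_1=0$, which contains $r(a)$. For $\xi\in\Pi_i$, the expression
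$$G(\xi+t\,r(a))=G(\xi)+t^2G(r(a))$$
vanishes for exactly one $t\in\mathbb F_q$. So $e_i$ is the number of generators of $\overline K_i$ lying in $\overline\Pi_i$.

Now $\Pi_i=\ker(B_iu)$ for $u=(0,1,0,0,0)$, and $f_i(u)=p_2+p_3a$. This value is nonzero for $i=1,2$, so (1) gives $e_1=e_2=q+1$. By Proposition 8,
$$|S|\ge3q^2-8q-7.$$
Together with Proposition 7, this proves Theorem 1. ∎

## 6. Conics with a common nucleus: proof of Theorem 2

Let $q\ge8$ be an odd power of $2$, so that $\operatorname{Tr}1=1$. We shall use repeatedly that $\operatorname{Tr}(u^2+u)=0$. On $\mathbb F_q^2$ define
$$N_0(u,v)=uv,\qquad N_1(u,v)=u^2+uv+v^2 .$$
Both forms have the determinant as their polar form, and the Arf invariant of $N_\varepsilon$ has trace $\varepsilon$.

For $s\ne0$ put $C_\varepsilon(s)=\{z\in\mathbb F_q^2:N_\varepsilon(z)=s^2\}$, and set $C_\varepsilon(0)=\{0\}$. For $s\ne0$, the set $C_1(s)$ is an ellipse with $q+1$ points, and $C_0(s)$ is a hyperbola with $q-1$ affine points. All these conics have the origin as nucleus.

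**Lemma 9.** *Let $z_l\in C_\varepsilon(\rho_l)$ and $\alpha_l\in\mathbb F_q^*$ for $l=1,2,3$, and suppose that $\sum\alpha_lz_l=0$. Put $w=\sum\alpha_l\rho_l$.*

*(a) If some $\rho_l=0$, then $w=0$.*

*(b) If $w\ne0$, then $\operatorname{Tr}(\alpha_1\alpha_2\rho_1\rho_2/w^2)=\varepsilon$.*

*Proof.* Put $Y_l=\alpha_lz_l$, so that $Y_3=Y_1+Y_2$. Then
$$\det(Y_1,Y_2)=N_\varepsilon(Y_1)+N_\varepsilon(Y_2)+N_\varepsilon(Y_3)=w^2 .$$
If some $Y_l=0$, then $Y_1,Y_2$ are dependent, which proves (a). If $w\ne0$, they form a basis. In this basis the Arf invariant is
$$N_\varepsilon(Y_1)N_\varepsilon(Y_2)/w^4=(\alpha_1\alpha_2\rho_1\rho_2/w^2)^2.$$
Taking traces proves (b). ∎

### Construction

Choose distinct nonzero $s_1,s_2,s_3$ with sum zero. Since $N_1$ is anisotropic, we may scale them so that $s_1^2+s_1s_2+s_2^2=1$. Put $p=s_1s_2s_3$. Whenever $\{i,j,k\}=\{1,2,3\}$, we have
$$s_i+s_j=s_k,\qquad s_is_j=s_k^2+1,\qquad s_k\notin\{0,1\}.\tag{5}$$

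Write the points of $\mathrm{AG}(4,q)$ as pairs $(x,y)$ with $x,y\in\mathbb F_q^2$, and set
$$T_i=C_1(s_i)\times C_0(1/s_i),\qquad A=C_1(1)\times\{0\},\qquad D=\{0\}\times C_0(1/p).$$
Let $\mathcal S\subset\mathrm{PG}(4,q)$ consist of $T_1,T_2,T_3,A,D$, the origin, and the two points at infinity of the hyperbola $D$. Then
$$|\mathcal S|=3(q^2-1)+(q+1)+(q-1)+1+2=3q^2+2q.$$

The three ellipses $C_1(s_i)$, with their nucleus, form a Denniston arc of degree four [3]. The set $T_1\cup T_2\cup T_3$ is an analogue over $\mathbb F_q\times\mathbb F_q$ of the cap in [6], which consists of three concentric circles in $\mathrm{AG}(2,q^2)$ and their centre. Neither observation is needed below.

### Proof that $\mathcal S$ is a cap

Suppose $P_1,P_2,P_3\in\mathcal S$ are distinct and collinear. The projective closures of the planes $x=0$ and $y=0$ each meet $\mathcal S$ in a conic together with its nucleus, which is a cap. So each of these planes contains at most one of the three points.

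Suppose one of the points is at infinity. The other two are then affine, they have the same nonzero $x$, and their $y$-components agree in one coordinate. Since $1,s_1,s_2,s_3$ are distinct, both lie in $A$ or both lie in the same $T_i$. In either case they coincide, a contradiction.

So all three points are affine, and there are nonzero $\alpha_l$, unique up to a common factor, with
$$\sum\alpha_lP_l=0,\qquad\sum\alpha_l=0.$$
We apply Lemma 9 to the $x$-components with $\varepsilon=1$, and to the $y$-components with $\varepsilon=0$. Denote the two values of $w$ by $w_x$ and $w_y$. When $i\neq j$, the letter $k$ denotes the third index. Up to reordering the points, there are five cases.

**Case 1: all three points lie in one $T_i$.** One of the two projections is injective on their line. It produces three distinct collinear points on a conic, which is impossible.

**Case 2: $P_1,P_2\in T_i$ and $P_3\in T_j$, with $j\ne i$.** Here $w_x=\alpha_3s_k$ and $w_y=\alpha_3s_k/(s_is_j)$ are both nonzero. With $u=\alpha_1/\alpha_3$, Lemma 9(b) gives
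$$\operatorname{Tr}\bigl((u^2+u)s_i^2/s_k^2\bigr)=1,\qquad\operatorname{Tr}\bigl((u^2+u)s_j^2/s_k^2\bigr)=0.$$
Adding these gives $\operatorname{Tr}(u^2+u)=1$, which is false.

**Case 3: $P_l\in T_l$ for $l=1,2,3$.** Here $w_x=\alpha_1s_2+\alpha_2s_1$. If $w_x\ne0$, put $u=\alpha_1s_2/w_x$. Lemma 9(b) then gives $\operatorname{Tr}(u^2+u)=1$, which is false.

So $w_x=0$, and we may take $\alpha_l=s_l$ for all $l$. Then $w_y=1$, and Lemma 9(b) gives $\operatorname{Tr}1=0$, which is false.

**Case 4: $P_1\in T_i$, $P_2\in T_j$ and $P_3\in A\cup D\cup\{0\}$.** By Lemma 9(a), we have $\alpha_1/s_i=\alpha_2/s_j$ if $P_3$ has $y=0$, and $\alpha_1s_i=\alpha_2s_j$ if $P_3$ has $x=0$. Since $\alpha_1\ne\alpha_2$, either equation forces $i\ne j$. The two equations then cannot both hold, so $P_3$ is not the origin.

If $P_3\in A$, take $(\alpha_1,\alpha_2,\alpha_3)=(s_i,s_j,s_k)$. Then $w_x=s_k(s_k+1)\ne0$, and by (5),
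$$\frac{\alpha_1\alpha_2s_is_j}{w_x^2}=\frac{s_is_j}{s_k^2}=u^2+u,\qquad u=\frac{s_i}{s_k}.$$
This has trace $0$, contradicting Lemma 9(b).

If $P_3\in D$, take $(\alpha_1,\alpha_2,\alpha_3)=(s_j,s_i,s_k)$. By (5),
$$w_y=\frac{s_j}{s_i}+\frac{s_i}{s_j}+\frac{s_k}{p}=\frac{s_k^2+1}{s_is_j}=1.$$
Lemma 9(b) gives $\operatorname{Tr}1=0$, which is false.

**Case 5: $P_1\in T_i$, $P_2\in A$ and $P_3\in D$.** Take $\alpha_1=1$. Lemma 9(a) gives $\alpha_2=s_i$ and $\alpha_3=p/s_i=s_i^2+1$. Then $\sum\alpha_l=s_i(s_i+1)\ne0$, a contradiction.

Thus $\mathcal S$ is a cap, and Theorem 2 is proved. ∎

## 7. Proof of Corollary 3

We use the standard product construction [10]. Let $W$ be a set of vectors containing one representative of each point of a cap in $\mathrm{PG}(n,q)$. Let $E\subset\mathbb F_q^3$ be the affine cap of size $q^2$ obtained from an elliptic quadric by placing a tangent plane at infinity.

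The vectors of $W\times E$ are pairwise independent. A dependence among three distinct ones therefore has all coefficients nonzero. This forces their $W$-components to be equal and the coefficients to sum to zero. Their $E$-components are then distinct and collinear, which is impossible.

Hence $m_2(n+3,q)\ge q^2m_2(n,q)$, and the corollary follows from Theorem 1 by induction on $k$. ∎
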